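\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ini}{\mathrm{i}}
\newcommand{\ter}{\mathrm{t}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Relatively maximal lifts of Markov measures]{A decidable dichotomy for relatively maximal lifts of Markov measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a factor map from an irreducible shift of finite type and a fully supported Markov measure on its image, there is a unique lift of largest entropy. We determine when this lift is a hidden Markov measure. The answer depends only on the factor map: either every such lift is hidden Markov, or none of them is even finitely correlated. For maps of class degree one, the first alternative holds exactly when the nonzero values of an explicit weighted count of preimages lie in a finitely generated multiplicative group. We deduce that there is an algorithm which decides the alternative for every factor map. The same results hold for relative equilibrium states of locally constant potentials, the algorithm requiring algebraic weights. When the transfer matrices are positive and invertible, we show that the lift is finitely correlated only if it is Markov, and that this happens exactly when the spectral radius is multiplicative on their products.
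\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible shift of finite type, let $\pi : X \to Y$ be a factor map, and let $\nu$ be an invariant probability measure on $Y$. We are concerned with the invariant lifts of $\nu$ that have the largest entropy, which are called \emph{relatively maximal}. More generally, for a locally constant function $\varphi$ on $X$, a \emph{relative equilibrium state} over $\nu$ is a lift $\mu$ that maximizes $h(\mu) + \int \varphi\, d\mu$. In statistical mechanics, $\nu$ is the law of the disorder in a one-dimensional chain, and $\mu$ is the joint law of the disorder and the spins.

There are two basic questions about such a lift: is it unique, and does it have a finite description? If $Y$ is a single point, the Perron-Frobenius theorem answers both, since the maximizing measure is a Markov chain built from the eigenvectors of one matrix. For general $Y$, the usual notion of a finitely described process is a \emph{hidden Markov} (or \emph{sofic}) measure, that is, the image of a finite-state Markov chain under a block code. A weaker notion is that of a \emph{finitely correlated} measure, for which the matrix $(\mu[vv'])$ indexed by pairs of words has finite rank.

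In 1984, Boyle and Tuncel \cite{BT} studied the factor maps through which Markov measures lift to Markov measures, and in 1986 Walters \cite{W} developed the theory of relative equilibrium states for codes between subshifts. In 2003, Petersen, Quas, and Shin \cite{PQS} showed that an ergodic measure has finitely many ergodic relatively maximal lifts. They also described the lift as a renewal process when some symbol has a single preimage. Allahbakhshi and Quas \cite{AQ} bounded the number of these lifts by a conjugacy invariant, the class degree, and the bound was extended to potentials in \cite{AAY}. In their survey of hidden Markov measures \cite{BP}, Boyle and Petersen asked whether the lift of a fully supported Markov measure is unique, and in 2018 Yoo \cite{Y} proved that it is.

This leaves the second question: when is the unique lift hidden Markov? Individual examples can be read off from the renewal description, but we know of no earlier criterion for a general factor map. Our purpose is to give one.

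After recoding, $\pi$ and $\varphi$ are described by non-negative matrices $M_b$, one for each symbol $b$ of $Y$. Suppose that some product of these matrices contracts the positive cone, in the sense of Definition \ref{def:contracting}. Then a typical past $p$ determines a row vector $l(p)$, a typical future $f$ determines a column vector $r(f)$, and the lift is obtained by dividing by their pairing. Division rarely preserves finite rank, and our approach is to find out exactly when it does.

The base measures that we allow are the equilibrium states of locally constant functions on $Y$, which we call \emph{Markov-type}. When $Y$ is of finite type, these are the fully supported Markov measures of all orders. We summarize the main theorem here; the details are in Sections \ref{sect:main} and \ref{sect:arith}.

\begin{thmA}
Suppose that $\pi$ has a contracting word, as it does when its class degree is one. Let $w$ be a word which contains it and labels a closed path. Let $l_0$ and $r_0$ be left and right Perron vectors of $M_w$. The following are equivalent.
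\begin{enumerate}
\item The relative equilibrium state over some Markov-type measure is finitely correlated.
\item The relative equilibrium state over every Markov-type measure is hidden Markov.
\item The nonzero numbers $l_0M_vr_0$, where $v$ ranges over all words, lie in a finitely generated multiplicative group.
\end{enumerate}
\end{thmA}

Note that the base measure does not appear in the last condition. Note also that finite correlation is in general strictly weaker than the hidden Markov property; for these lifts the two coincide.

We apply Theorem A in two ways. The first removes the hypothesis on $\pi$, and the second makes the criterion explicit in the case typical of disordered chains. We write $\rho$ for the spectral radius.

\begin{thmB}
Let $\pi$ be any factor map on an irreducible shift of finite type, and let $\varphi$ be locally constant. Either the relative equilibrium state over every Markov-type measure is hidden Markov, or none of these states is finitely correlated. If the values of $e^{\varphi}$ are algebraic, in particular if $\varphi = 0$, there is an algorithm that decides which alternative holds.
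\end{thmB}

\begin{thmC}
Suppose that every $M_b$ is invertible and has positive entries. If
\[ \rho(M_{b_1}\cdots M_{b_n}) = \rho(M_{b_1})\cdots\rho(M_{b_n}) \quad \text{for all words } b_1\cdots b_n, \]
then the relative equilibrium state over every Markov-type measure is Markov. Otherwise, none of these states is finitely correlated.
\end{thmC}

Three earlier results enter the proofs. We use Birkhoff's contraction theorem \cite{Bi} along repeated occurrences of one word, as Kaijser did in \cite{K}; see \cite{H} for this technique in the setting of operator cocycles. The arithmetic condition and its decidability rest on two theorems of Bell and Smertnig on rational series \cite{BS1,BS2}, from whose work we also take the idea of covering an orbit by finitely many linear subspaces. The reduction of Theorem B to Theorem A uses a decomposition theorem of Yoo \cite{Y}. What we add is the link between these results: a finitely correlated lift forces the reciprocal of the pairing to have finite rank, and that property in turn produces the hidden states of a Markov chain.

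The paper is organized as follows. In Section \ref{sect:main}, we construct the lift and characterize the hidden Markov property in terms of the pairing. In Section \ref{sect:arith}, we put the characterization in arithmetic form, which completes the proof of Theorem A. In Section \ref{sect:app}, we prove Theorems B and C and work out three examples. An appendix collects the standard facts about measures that we use.

\section{Hidden Markov Criterion}
\label{sect:main}

We begin by fixing a presentation of the factor map and constructing the vectors $l(p)$ and $r(f)$. We then state and prove the main theorem.

\subsection{Preliminaries on Labelled Graphs and Cones}

\begin{defn}
Fix a finite strongly connected directed graph, and write $\ini(e)$ and $\ter(e)$ for the initial and terminal vertices of an edge $e$. Give each edge a label $\pi(e)$ from a finite alphabet and a weight $m(e) > 0$. Let $X$ be the edge shift, let $Y = \pi(X)$, and let $\varphi(x) = \log m(x_0)$. For a symbol $b$ and a word $v = b_1\cdots b_n$, set
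\[ M_b(i,j) = \sum_{e :\, \ini(e) = i,\ \ter(e) = j,\ \pi(e) = b} m(e), \qquad M_v = M_{b_1}\cdots M_{b_n}. \]
A word or one-sided sequence is \emph{allowed} when it labels a path.
\end{defn}

Every triple $(X,\pi,\varphi)$ as in the Introduction has this form after a conjugacy of $X$. By Lemma \ref{lem:conj}, the properties that we study are unaffected by the conjugacy.

\begin{defn}
\label{def:contracting}
A word $u$ is \emph{contracting} when the set of positions of the nonzero entries of $M_u$ is a non-empty product set. Given such a word, $\cP$ denotes the set of allowed pasts $p = \cdots p_{-2}p_{-1}$ in which $u$ occurs infinitely often, and $\cF$ denotes the set of allowed futures $f = f_0f_1\cdots$ with the same property. Both carry the product topology.
\end{defn}

\begin{rem}
\label{rem:degree}
By \cite{AQ}, a map of class degree one has a transition block of depth one. This consists of a word $u$, a position in $u$, and an edge, such that every path labelled $u$ can be rerouted through that edge at that position without changing its endpoints. Splicing two rerouted paths shows that $u$ is contracting.
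\end{rem}

For the rest of this section and the next, we fix a contracting word $u$. For non-negative vectors $a,a'$ with the same support, let
\[ \theta(a,a') = \max_{i,j\in\supp a} \log\frac{a_ia'_j}{a'_ia_j} \]
be their Hilbert distance. Let $\Delta < \infty$ be the $\theta$-diameter of the set of nonzero rows of $M_u$. If $N$ is a non-negative matrix, then $aN$ and $a'N$ have the same support. When they are nonzero we have $\theta(aN,a'N) \leq \theta(a,a')$, and for $N = M_u$ Birkhoff's theorem \cite{Bi} improves this by the factor $\tau = \tanh(\Delta/4) < 1$.

\begin{lem}
\label{lem:limits}
For $p\in\cP$, the nonzero rows of $M_{p_{-n}\cdots p_{-1}}$, normalized to have sum $1$, converge to a single row vector $l(p)$ as $n\to\infty$. It has the following properties.
\begin{enumerate}
\item The map $l$ is continuous on $\cP$, and $\supp l(p)$ is locally constant.
\item The set $\supp l(p)$ consists of the terminal vertices of the paths labelled $p$.
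\item If $pb$ is allowed, then $l(p)M_b$ is a positive multiple of $l(pb)$. Otherwise, it is zero.
\item If $u$ occurs among the last $T$ symbols of $p$, then the nonzero entries of $l(p)$ are at least $C^{-T}$, for a constant $C$.
\end{enumerate}
In the same way, the columns of $M_{f_0\cdots f_{n-1}}$ define a column vector $r(f)$ for $f\in\cF$, with the corresponding properties.
\end{lem}

\begin{proof}
Let $v$ be an allowed word containing $k\geq 1$ disjoint copies of $u$, and write $v = v_0uv_1u\cdots uv_k$. The rows of $M_{v_0u}$ are non-negative combinations of those of $M_u$, so the nonzero ones have a common support and diameter at most $\Delta$. Multiplying by the remaining factors, we see that the nonzero rows of $M_v$ have a common support and diameter at most $\tau^{k-1}\Delta$.

The cones spanned by the rows of $M_{p_{-n}\cdots p_{-1}}$ decrease with $n$, so they shrink to a single ray. This defines $l(p)$. It lies in the cone belonging to any suffix of $p$, which gives (1). It also gives (4), because the ratios of nonzero entries of $M_v$ are at most exponential in the length of $v$. For every long suffix $v$ of $p$, the support of $l(p)$ is the set of terminal vertices of paths labelled $v$, so (2) follows by compactness. For (3), multiply the rows by $M_b$, pass to the limit, and use (2).
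\end{proof}

\begin{defn}
The \emph{pairing} of $\pi$ is the function $K(p,f) = l(p)r(f)$ on $\cP\times\cF$. For a number $a$, let $a^{\dagger} = 1/a$ if $a\neq 0$, and let $0^{\dagger} = 0$. We apply $\dagger$ to functions pointwise. The \emph{rank} of a function of two variables is the dimension of the span of its rows.
\end{defn}

By Lemma \ref{lem:limits}, $K(p,f) > 0$ exactly when $pf\in Y$, and both $K$ and $K^{\dagger}$ are continuous. The rank of $K$ is at most the number of vertices, but that of $K^{\dagger}$ may be infinite.

\begin{defn}
A \emph{finite splitting} of $K$ is a pair of Borel maps $\lambda$ on $\cP$ and $\xi$ on $\cF$, each with finite range, such that:
\begin{itemize}
\item $\lambda(pb)$ is determined by $\lambda(p)$ and $b$, whenever $pb$ is allowed;
\item $\xi(bf)$ is determined by $b$ and $\xi(f)$, whenever $bf$ is allowed;
\item $K$ has rank at most one on each product of a level set of $\lambda$ and a level set of $\xi$.
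\end{itemize}
\end{defn}

In the language of automata, the first two conditions say that $(\lambda,\xi)$ is a bimachine in the sense of Sch\"utzenberger \cite{S}.

\subsection{Statement of the Main Theorem}

\begin{thm}
\label{thm:main}
Suppose that $\pi$ has a contracting word. Then there is a unique relative equilibrium state $\mu_\nu$ over each Markov-type measure $\nu$, and the following are equivalent.
\begin{enumerate}
\item For some Markov-type $\nu$, the measure $\mu_\nu$ is finitely correlated.
\item The function $K^{\dagger}$ has finite rank.
\item The function $K$ has a finite splitting.
\item For every Markov-type $\nu$, the measure $\mu_\nu$ is hidden Markov.
\end{enumerate}
\end{thm}

\begin{rem}
The theorem does not extend to all hidden Markov base measures. If $\nu$ is the image of the equilibrium state of $\varphi$, then that Markov measure is a relative equilibrium state over $\nu$, whatever $\pi$ may be.
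\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

Uniqueness is known \cite{AQ,AAY}, but we need the explicit form of the lift, so we derive both together.

Let $\nu$ be Markov-type. By Lemma \ref{lem:base}, almost every $y$ has its past in $\cP$ and its future in $\cF$. For such a $y$, define a probability measure $\mu_y$ on $\pi^{-1}(y)$ by giving a path $e_a\cdots e_{c-1}$ labelled $y_a\cdots y_{c-1}$, in those positions, the probability
\begin{equation}
\label{eq:fibre}
\frac{l(y_{<a})_{\ini(e_a)}\ m(e_a)\cdots m(e_{c-1})\ r(y_{\geq c})_{\ter(e_{c-1})}}{l(y_{<a})\,M_{y_a\cdots y_{c-1}}\,r(y_{\geq c})}.
\end{equation}
These probabilities are consistent by Lemma \ref{lem:limits}(3), and the family $(\mu_y)$ is shift-equivariant.

\begin{prop}
\label{prop:lift}
The measure $\mu_\nu = \int \mu_y\, d\nu(y)$ is the unique relative equilibrium state over $\nu$.
\end{prop}

\begin{proof}
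Write $M_{y_0}r(y_{\geq 1}) = c(y)\,r(y_{\geq 0})$ with $c(y) > 0$. For $y = \pi(x)$, set
\[ g(x) = \frac{m(x_0)\, r(y_{\geq 1})_{\ter(x_0)}}{c(y)\, r(y_{\geq 0})_{\ini(x_0)}} . \]
For fixed $y$ and $\ini(x_0)$, this is a probability distribution on the possible edges $x_0$. It is the conditional law of $x_0$ given $x_{<0}$ under $\mu_y$.

Let $\mu'$ be any invariant lift of $\nu$. The time until $u$ first occurs is integrable by Lemma \ref{lem:base}. Hence, by Lemma \ref{lem:limits}(4), the functions $\log c$ and $\log r(y_{\geq 0})_{\ini(x_0)}$ are integrable. The Abramov-Rokhlin formula and Jensen's inequality give
\[ h(\mu') - h(\nu) = H_{\mu'}(x_0 \mid x_{<0}, y) \leq -\int \log g\, d\mu' = \int\log c\, d\nu - \int\varphi\, d\mu'. \]
Equality holds exactly when $g$ is the conditional law of $x_0$ given $x_{<0}$ and $y$. Thus $\mu_\nu$ is a relative equilibrium state.

Under any relative equilibrium state, $x$ is therefore a Markov chain with transitions $g$, conditionally on $y$. Given $\ini(x_{-n}) = i$, the law of $\ini(x_0) = j$ is then proportional to $M_{y_{-n}\cdots y_{-1}}(i,j)\, r(y_{\geq 0})_j$. As $n\to\infty$, this converges to the law proportional to $l(y_{<0})_j\, r(y_{\geq 0})_j$, uniformly over the possible $i$. The same holds at every time, so the conditional law of $x$ is $\mu_y$.
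\end{proof}

We record two consequences of \eqref{eq:fibre}. Let $p = y_{<0}$, $f = y_{\geq 0}$, and $i = \ini(x_0)$. Lemma \ref{lem:base} provides a locally constant state $s(p)$, taking finitely many values and determining $\supp l(p)$, such that the law of $f$ given $p$ is a measure $\nu_{s(p)}$. Writing $\nu^-$ for the law of $p$, we see that the law of $(p,i,f)$ under $\mu_\nu$ is
\begin{equation}
\label{eq:joint}
l(p)_i\; K^{\dagger}(p,f)\; r(f)_i\ \ \nu^-(dp)\,\nu_{s(p)}(df).
\end{equation}
Moreover, given $(p,i,f)$, the paths $x_{<0}$ and $x_{\geq 0}$ are independent. The law of the first depends only on $(p,i)$, and that of the second only on $(i,f)$.

Hidden Markov measures are finitely correlated, so (4) implies (1). We prove the other three implications in order.

\begin{proof}[Proof that (1) implies (2)]
Let $N$ be the rank of the matrix $(\mu_\nu[vv'])$. Partition $\cP$ according to $s(p)$, and partition $\cF$ according to $\supp r(f)$. It is enough to bound the rank of $K^{\dagger}$ on the product of two pieces. Either $K$ vanishes identically there, or there is a vertex $i$ such that $l(p)_i > 0$ and $r(f)_i > 0$ throughout the two pieces.

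In the second case, let $s$ be the state of the first piece. Choose $p^0,\dots,p^N$ in the first piece and $f^0,\dots,f^N$ in the second. Let $P^a_n$ be the set of pasts sharing their last $n$ symbols with $p^a$, and let $F^c_n$ be the set of futures sharing their first $n$ symbols with $f^c$. The event $\{p\in P_n^a,\ \ter(x_{-1}) = i\}$ is a finite union of cylinders ending at time $-1$, and the event $\{f\in F_n^c\}$ is a finite union of cylinders starting at time $0$. Hence the $(N+1)\times(N+1)$ matrix of the probabilities of their intersections is singular.

For large $n$, the state equals $s$ on $P_n^a\cap\cP$. Also $\nu^-(P^a_n) > 0$ and $\nu_s(F^c_n) > 0$, by Lemma \ref{lem:base} and the fact that $p^af^c\in Y$. Divide the rows and columns of the matrix by these numbers and let $n\to\infty$. By \eqref{eq:joint} and continuity, the limit has entries
\[ l(p^a)_i\; K^{\dagger}(p^a,f^c)\; r(f^c)_i . \]
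The limit is singular, and so $K^{\dagger}$ has rank at most $N$ on the product.
\end{proof}

The next lemma is the algebraic part of the argument. Let $Z$ be the Zariski closure of $\{r(f) : f\in\cF\}$ in complex projective space. Let $\cV$ be the finite family of linear subspaces spanned by the irreducible components of $Z$. Every $r(f)$ lies in a member of $\cV$. By Lemma \ref{lem:limits}(3), each $M_b$ maps each component into $Z$ wherever it is defined. Since the image of an irreducible variety is irreducible, $M_b$ maps each member of $\cV$ into a member of $\cV$.

\begin{lem}
\label{lem:lines}
If $K^{\dagger}$ has finite rank, then for each $V\in\cV$ the restrictions $l(p)|_V$, for $p\in\cP$, lie on finitely many lines through the origin of $V^*$.
\end{lem}

\begin{proof}
Let $Z_0$ be a component of $Z$ that spans $V$. The points $r(f)$ belonging to $Z_0$ are Zariski dense in it. Consider the linear forms $\ell = l(p)|_V$ that are not zero. Each $1/\ell$ is a rational function on the cone over $Z_0$. A linear relation among finitely many rows of $K^{\dagger}$ gives the same relation among the corresponding functions $1/\ell$ at a Zariski dense set of points, and hence identically. These functions therefore span a finite-dimensional space, say with basis $1/\ell_1,\dots,1/\ell_N$.

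For each $\ell$, it follows that $\ell_1\cdots\ell_N/\ell$ agrees on the cone with a polynomial. On the normalization of $Z_0$, the divisor of $\ell$ is thus an effective divisor bounded above by that of $\ell_1\cdots\ell_N$. There are only finitely many such divisors. If $\ell$ and $\ell'$ have the same divisor, then $\ell/\ell'$ is a regular function on an irreducible projective variety, so it is constant. As $Z_0$ spans $V$, the forms $\ell$ and $\ell'$ are proportional.
\end{proof}

\begin{proof}[Proof that (2) implies (3)]
Let $\lambda(p)$ consist of $\supp l(p)$ together with the subspaces $\C\, l(p)|_V$ for all $V\in\cV$. By Lemma \ref{lem:lines}, $\lambda$ has finite range. The value $\lambda(p)$ determines whether $pb$ is allowed, and if it is, also the support of $l(pb)$. If $M_bV\subset V'$, then $l(pb)|_V$ is a nonzero multiple of $l(p)|_{V'}\circ M_b$. Thus $\lambda(pb)$ is determined by $\lambda(p)$ and $b$.

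For each value $\gamma$ of $\lambda$, let $U_\gamma$ be the span of the vectors $l(p)$ with $\lambda(p) = \gamma$. By construction, the pairing between $U_\gamma$ and any $V\in\cV$ has rank at most one. Regard $r(f)$ as a linear form on $U_\gamma$. Since $r(f)$ lies in some member of $\cV$, these forms lie on finitely many lines. Let $\xi(f)$ be the list of the subspaces $\C\, r(f)|_{U_\gamma}$, over all $\gamma$. Then $\xi$ has finite range.

For every $\gamma$ and $b$, either $U_\gamma M_b = 0$ or $U_\gamma M_b\subset U_{\gamma'}$ for some $\gamma'$, by the first paragraph. As $r(bf)$ is a positive multiple of $M_br(f)$, it follows that $\xi(bf)$ is determined by $b$ and $\xi(f)$. On a level set of $\xi$, all the forms $r(f)|_{U_\gamma}$ are proportional, so $K$ has rank at most one on each product of level sets. Both maps are Borel because $l$ and $r$ are continuous.
\end{proof}

\begin{proof}[Proof that (3) implies (4)]
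Let $\nu$ be Markov-type. Under $\mu_\nu$, consider the stationary finite-valued process
\[ \zeta_t = \big(\ini(x_t),\ s(y_{<t}),\ \lambda(y_{<t}),\ \xi(y_{\geq t})\big). \]
Fix a value of $\zeta_0$ that has positive probability. It specifies a vertex $i$, a set of pasts on which $s(p)$ is a constant $s$, and a set of futures. On the product of these sets, $K(p,f) = \alpha(p)\beta(f)$ for some non-negative Borel functions $\alpha$ and $\beta$. So \eqref{eq:joint} restricts to the product measure
\[ \big(l(p)_i\,\alpha(p)^{\dagger}\,\nu^-(dp)\big)\ \big(r(f)_i\,\beta(f)^{\dagger}\,\nu_s(df)\big). \]
Together with the observation following \eqref{eq:joint}, this shows that $x_{<0}$ and $x_{\geq 0}$ are conditionally independent given $\zeta_0$.

Now set $W_t = (\zeta_t,x_t,\zeta_{t+1})$. The values of $s$ and $\lambda$ can be updated forwards, and those of $\xi$ backwards. Hence $(W_t)_{t<0}$ is a function of $(x_{<0},\zeta_0)$, and $(W_t)_{t\geq 0}$ is a function of $(\zeta_0,x_{\geq 0})$. These two halves are therefore conditionally independent given $\zeta_0$, which is a coordinate of $W_{-1}$. Thus $(W_t)$ is a stationary finite-state Markov chain, and $x_t$ is a function of $W_t$.
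\end{proof}

\section{An Arithmetic Form of the Criterion}
\label{sect:arith}

\subsection{Setting and Rational Series}

A function $S$ from words to a field is a \emph{rational series} when it has the form $S(v) = aN_va'$, for vectors $a,a'$ and matrices $N_b$. Equivalently, the function $(v,v')\mapsto S(vv')$ has finite rank. It is a \emph{P\'olya series} when its nonzero values lie in a finitely generated multiplicative group. We use the following results.

\begin{thm}[Bell and Smertnig]
\label{thm:BS}
Let $S$ be a rational series.
\begin{enumerate}
\item The following are equivalent \cite{BS1}: $S$ is a P\'olya series; $S$ is recognized by an unambiguous weighted automaton; $S^{\dagger}$ is a rational series.
\item Over a number field, it is decidable from $a$, $a'$, and the $N_b$ whether $S$ is recognized by an unambiguous weighted automaton \cite{BS2}.
\end{enumerate}
\end{thm}

Choose a closed path whose label $w$ contains $u$; one exists because the graph is strongly connected. Repeating $w$ gives a past and a future, both of which we denote by $w^\infty$. Set
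\[ l_0 = l(w^\infty), \qquad r_0 = r(w^\infty), \qquad S(v) = l_0M_vr_0. \]
By Lemma \ref{lem:limits}, $l_0$ and $r_0$ are the normalized left and right Perron vectors of $M_w$.

\subsection{Statement and Proof of the Criterion}

\begin{prop}
\label{prop:polya}
The rank of $K$ equals that of $(v,v')\mapsto S(vv')$, and the rank of $K^{\dagger}$ equals that of $(v,v')\mapsto S^{\dagger}(vv')$. In particular, $K^{\dagger}$ has finite rank if and only if $S$ is a P\'olya series.
\end{prop}

\begin{proof}
We have $S(vv') = (l_0M_v)(M_{v'}r_0)$. This vanishes unless both $w^\infty v$ and $v'w^\infty$ are allowed. When they are, Lemma \ref{lem:limits}(3) gives
\[ S(vv') = c(v)\,c'(v')\,K(w^\infty v,\ v'w^\infty) \]
for positive functions $c$ and $c'$. By strong connectivity, the allowed pasts $w^\infty v$ are dense in $\cP$, and the allowed futures $v'w^\infty$ are dense in $\cF$. A continuous function of two variables has the same rank as its restriction to a product of dense sets, since the rank is detected by minors. This proves the first statement, and the second follows from Theorem \ref{thm:BS}(1).
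\end{proof}

Theorem A is the combination of Remark \ref{rem:degree}, Theorem \ref{thm:main}, and Proposition \ref{prop:polya}.

\section{Application to Factor Maps and Disordered Chains}
\label{sect:app}

\subsection{Reduction to Class Degree One}

We will use Yoo's decomposition theorem.

\begin{thm}[Yoo \cite{Y}]
\label{thm:yoo}
Every factor map $\pi : X\to Y$ on an irreducible shift of finite type is a composition $\pi_2\circ\pi_1$, where $\pi_1 : X\to\tilde{Y}$ is a factor map of class degree one onto a sofic shift and $\pi_2 : \tilde{Y}\to Y$ is a finite-to-one factor map.
\end{thm}

\begin{proof}[Proof of Theorem B]
Take any factorization $\pi = \pi_2\circ\pi_1$ in which $\pi_2$ is finite-to-one and $\pi_1$ has a contracting word after recoding. One exists by Theorem \ref{thm:yoo} and Remark \ref{rem:degree}. By Lemma \ref{lem:finite}, a Markov-type measure $\nu$ on $Y$ has exactly one lift $\tilde{\nu}$ through $\pi_2$, and $\tilde{\nu}$ is Markov-type. The lifts of $\nu$ through $\pi$ are thus the lifts of $\tilde{\nu}$ through $\pi_1$, and the relative equilibrium states are the same. Theorem \ref{thm:main}, applied to $\pi_1$, gives the dichotomy.

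To decide it, enumerate all pairs of block codes $(\pi_1,\pi_2)$ and apply three tests. First, check that $\pi_2\circ\pi_1 = \pi$, which involves finitely many words. Second, check that $\pi_2$ is finite-to-one on $\pi_1(X)$. This is equivalent to the equality of the entropies of the irreducible sofic shifts $\pi_1(X)$ and $Y$ \cite[Section 8.1]{LM}, and these are logarithms of computable algebraic numbers. Third, recode $\pi_1$ and $\varphi$ as a weighted labelled graph and look for a contracting word. This is a search in the finite semigroup of zero patterns of the matrices $M_v$.

By the first paragraph, some pair passes all three tests. For that pair, choose $w$ and compute $l_0$ and $r_0$, whose entries are algebraic. Theorem \ref{thm:BS} then decides whether $S$ is a P\'olya series, and Theorem A gives the answer.
\end{proof}

\subsection{Positive Invertible Matrices}

Here $Y$ is a full shift. Every letter is contracting, so Lemma \ref{lem:limits} defines $l$ and $r$ continuously on all pasts and futures. We work with these in place of $\cP$ and $\cF$, which are dense in them; this changes neither the ranks nor the family $\cV$.

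\begin{proof}[Proof of Theorem C]
Suppose that $\rho$ is multiplicative. Since $M_w^n/\rho(M_w)^n$ converges to $r_0l_0/(l_0r_0)$, we have
\[ \frac{S(v)}{l_0r_0} = \lim_{n\to\infty}\frac{\rho(M_w^nM_v)}{\rho(M_w)^n} = \rho(M_v). \]
Thus $(v,v')\mapsto S(vv')$ has rank one, and by Proposition \ref{prop:polya} so does $K$. Constant maps $\lambda$ and $\xi$ then form a finite splitting. The variable $\zeta_0$ in the proof of Theorem \ref{thm:main} is now a function of finitely many edges before time $0$. The conditional independence proved there says that $\mu_\nu$ is Markov.

Conversely, suppose that some $\mu_\nu$ is finitely correlated, so that Lemma \ref{lem:lines} applies. Being invertible, each $M_b$ permutes the members of $\cV$ of largest dimension. Let $V$ be one of these, and let $f$ be any future. For each $n$, we have $V = M_{f_0\cdots f_{n-1}}V_n$ for some $V_n\in\cV$. As $V_n$ contains a vector $r(f')$, the space $V$ contains $r(f_0\cdots f_{n-1}f')$. Letting $n\to\infty$ shows that $r(f)\in V$. So $V$ is the span of all the $r(f)$, and it is invariant under every $M_b$.

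The forms $l(p)|_V$ are nonzero and span finitely many lines, which each $M_b$ permutes. Fix one of these lines and a past $p$. For every $n$, the line contains $l(p'p_{-n}\cdots p_{-1})|_V$ for some past $p'$, and so in the limit it contains $l(p)|_V$. There is therefore only one line, spanned by a form $\ell$, and $\ell\circ M_b = c_b\ell$ on $V$ for some numbers $c_b$.

For $v = b_1\cdots b_n$, the Perron vector $r(v^\infty)$ of $M_v$ lies in $V$, and $\ell$ does not vanish on it. Evaluating $\ell\circ M_v$ at this vector gives $\rho(M_v) = c_{b_1}\cdots c_{b_n}$. In particular $c_b = \rho(M_b)$, and $\rho$ is multiplicative.
\end{proof}

\subsection{Examples}

In the first two examples $\varphi = 0$ and $Y$ is the full shift on $\{0,1\}$, so the lifts in question are relatively maximal.

\begin{eg}
Let
\[ M_0 = \begin{pmatrix} 1 & 1\\ 0 & 1\end{pmatrix}, \qquad M_1 = \begin{pmatrix} 1 & 0\\ 1 & 0\end{pmatrix}. \]
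The word $w = 1$ is contracting, and $S(0^n)$ is proportional to $n+1$. These numbers involve infinitely many primes. No fully supported Markov measure has a finitely correlated relatively maximal lift.
\end{eg}

\begin{eg}
Take four vertices $o,a,c,d$. Label the edges $o\to a$, $a\to a$, $o\to c$, $c\to d$, $d\to c$ by $0$, and label the edges $o\to o$, $a\to o$, $d\to o$ by $1$. Again $w = 1$ is contracting. Between two $1$s, a run of $n\geq 1$ zeros has one preimage if $n$ is odd and two if $n$ is even. Up to a constant, every value of $S$ is a power of $2$, so all the lifts are hidden Markov.

They need not be Markov. Over the fair coin, the probability of seeing a complete run of length $n$ at a given place, routed through $a$, is proportional to $2^{-n}$ for odd $n$ and to $2^{-n-1}$ for even $n$. Under a Markov measure of any order, it would eventually be geometric in $n$.
\end{eg}

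\begin{eg}
For the Ising chain with coupling $J\neq 0$ in a random field $\pm h$ with $h\neq 0$, the matrices are $M_b(i,j) = e^{Jij + hbj}$, where $b,i,j\in\{-1,1\}$. They are positive and invertible, with equal traces and equal determinants. We have
\[ \operatorname{tr}(M_1^2) - \operatorname{tr}(M_1M_{-1}) = 4\sinh(2J)\,(\cosh(2h)-1) \neq 0. \]
Two positive $2\times 2$ matrices with the same determinant and different traces have different spectral radii, so $\rho(M_1M_{-1})\neq\rho(M_1)\rho(M_{-1})$. By Theorem C, the joint law of the fields and the spins is not finitely correlated for any fully supported Markov law of the fields.
\end{eg}

\appendix

\section{Standard facts about measures on sofic shifts}

\begin{lem}
\label{lem:conj}
The image of a hidden Markov (respectively, finitely correlated) measure under a block code is hidden Markov (respectively, finitely correlated).
\end{lem}

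\begin{proof}
The first statement is immediate from the definition. For the second, consider two adjacent cylinders of the image. Their preimages depend on two intervals of coordinates that overlap in boundedly many places. Summing over the word in the overlap expresses the new matrix as a finite sum of matrices, each of rank at most the original rank.
\end{proof}

\begin{lem}
\label{lem:base}
A locally constant function $\psi$ on an irreducible sofic shift $Y$ has a unique equilibrium state $\nu$. It is fully supported, and the time until a given allowed word first occurs has exponential tails.

In the setting of Section \ref{sect:main}, let $s(p) = (\supp l(p),\, p_{-k}\cdots p_{-1})$ for a sufficiently large $k\geq 1$. Then $s(pb)$ is determined by $s(p)$ and $b$. The conditional law of the future given the past $p$ is a measure $\nu_{s(p)}$ whose support is $\{f : pf\in Y\}$.
\end{lem}

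\begin{proof}
We may assume that $\psi$ depends only on $y_{-k}\cdots y_0$. Take the minimal right-resolving presentation of $Y$ \cite[Section 3.3]{LM}, and enlarge each vertex by recording the last $k$ labels read. This is a strongly connected graph whose labelling is finite-to-one and on which $\psi$ is a function of the edges. Every invariant measure on $Y$ lifts to its edge shift, with the same entropy. So $\nu$ is the image of the unique equilibrium state of $\psi$ there, which is a Markov chain with positive probabilities on all edges. This proves the first paragraph.

Almost every past contains a synchronizing word for the minimal presentation. It then determines the current vertex, namely the unique vertex with the same follower set. By Lemma \ref{lem:limits}(2), that follower set is determined by $\supp l(p)$. Thus $s(p)$ determines the current state of the Markov chain, and so also the law of the future, which has the stated support. The rule for updating $s$ follows from Lemma \ref{lem:limits}(3).
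\end{proof}

\begin{lem}
\label{lem:finite}
Let $\pi_2 : \tilde{Y}\to Y$ be a finite-to-one factor map between irreducible sofic shifts. Then each Markov-type measure on $Y$ has exactly one invariant lift, and that lift is Markov-type.
\end{lem}

\begin{proof}
Every invariant measure on $Y$ has a lift, and $\pi_2$ preserves entropy. The lifts of the equilibrium state of $\psi$ are therefore exactly the equilibrium states of $\psi\circ\pi_2$. By Lemma \ref{lem:base}, there is only one of these.
\end{proof}

\end{document}
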